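# Existence, Flux Dependence, and Fingering of Phase-Field Wetting Fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze wetting fronts in porous media when capillary pressure and saturation are related by a differential equation. For the phase-field model of Mitkov, Tartakovsky, and Winter we prove, without a small parameter, that a unique front exists at every flux not below the saturated conductivity. Its width is inversely proportional to the flux when the flux is large. Fronts persist below the saturated conductivity, where they finger although their saturation is monotone. For a class of models with general constitutive laws, including that of Cueto-Felgueroso and Juanes, we prove that a front with monotone saturation and monotone pressure has no real nonnegative growth rate at any nonzero transverse wave number. For slow fronts of the first model, at any coupling strength, we determine the whole unstable spectrum in two and three dimensions and deduce nonlinear stability or instability.

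---

Water entering a dry soil may advance as a flat front or break into fingers, and the outcome controls how fast water and contaminants reach an aquifer. The question has been studied at two levels. If the front is a sharp interface, it is unstable when the flux $q$ is below the saturated conductivity $K_s$, so that the pressure increases with depth [1–3]. If the transition zone is resolved by the Richards equation, with an algebraic relation between saturation $\theta$ and pressure head $\psi$, the front is always stable [4]. That equation also misses the saturation overshoot observed together with fingers [5].

Our subject is the models that replace the algebraic relation by a differential one. Mitkov, Tartakovsky, and Winter (MTW) [6] adapted the phase-field model of solidification [7] for this purpose. They found a one-dimensional front by a formal expansion and showed that its pressure profile agrees with the Richards–Gardner one. They left open higher dimensions, anisotropy, and the dependence of the width on the flux. Existence theorems for solidification fronts [8] concern bounded fields, whereas here the pressure is unbounded behind the front.

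Other models add a relaxation term [9], whose traveling waves are well understood [10], or a gradient term [11]. The transverse stability of their fronts has been studied by long-wave expansions and computed dispersion curves [4,12]. Instability has been proved for a model with hysteresis under suitable boundary data [13]. These studies suggest that a front without overshoot does not finger, and a similar rule is familiar for driven liquid films [14]. To our knowledge the rule has not been proved at finite wave number for models with a gradient term.

In this Letter we establish four results. Result (I) constructs the MTW fronts without an expansion. Result (II) proves the rule above for all non-oscillatory modes, at all wave numbers, and for general constitutive laws. Result (III) shows that the threshold $q=K_s$ is exact in the MTW model, so that fingering does not require a saturation overshoot. Result (IV) also excludes oscillatory modes when the front is slow.

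With $x_3$ pointing downward, we consider

$$\partial_t\theta=\partial_3\big[M(\theta)\partial_3\psi-K(\theta)\big]+\nabla_\perp\cdot\big[M_\perp(\theta)\nabla_\perp\psi\big],\tag{1}$$

$$\tau\,\partial_t\theta=W^2\nabla^2\theta+F(\theta,\psi),\tag{2}$$

where $W>0$, $\tau\ge0$, and the constitutive functions are smooth. The choice $M=M_\perp=K$ and $F=\psi-\psi_{\rm eq}(\theta)$ gives the model of Ref. [11] when $\tau=0$. When $\tau>0$ it gives that of Ref. [9] with a gradient term added. The MTW model has $\tau>0$ and

$$M=K_s,\quad M_\perp=\kappa^2K_s,\quad K=K_s\theta,\quad F=f(\theta)+\Lambda(\psi-\psi_f)g(\theta),\tag{3}$$

with $h=\theta(1-\theta)$, $f=(2\theta-1)h$, and $g=h^2$. Here $\Lambda=-\lambda>0$ in the notation of Ref. [6], and we have added an anisotropy ratio $\kappa^2>0$. We neglect the specific storage, as the front solution of Ref. [6] does. Equation (1) then conserves mass locally, a point debated for the compressible model [15].

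A front entering a dry medium moves with speed $q$. Measure length in units of $W$ and time in units of $\tau$, and put $u=\Lambda(\psi-\psi_f)$ and

$$c=\frac{\tau q}{W},\qquad a=\Lambda WJ,\qquad m=\frac{\Lambda W^2}{\tau K_s}.\tag{4}$$

Here $J=q/K_s-1$ for vertical flow, and $J=q/K_s$ if gravity is dropped. In the moving coordinate $z$ the MTW model reads

$$\theta_t=\nabla^2\theta+c\theta_z+f+ug,\qquad m\theta_t=\nabla_\kappa^2u+a\theta_z,\tag{5}$$

where $\nabla^2_\kappa=\partial_z^2+\kappa^2\nabla_\perp^2$. A *front* is a solution with $\theta'<0$, $\theta(-\infty)=1$, and $\theta(\infty)=0$ of

$$\theta''+c\theta'+f(\theta)+ug(\theta)=0,\qquad u=b+a\int_z^\infty\theta\,dz.\tag{6}$$

The unknown $b$ is the scaled pressure ahead of the front.

**(I)** *For all $c\ge0$ and $a\ge0$, Eq. (6) has a front for exactly one value $b=B(c,a)$. The front is unique up to translation, and $\partial_cB>0>\partial_aB$. Each such front continues smoothly to all nearby $(c,a)$, in particular to $a<0$ when $a=0$.*

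To prove this, put $y=-\theta'$, so that $y'=-cy+f+ug$ and $u'=-a\theta$. The rest point $(\theta,y,u)=(0,0,b)$ lies on a line of rest points. Its eigenvalues are $-\mu$, $0$, and $1/\mu$, where $\mu=(c+\sqrt{c^2+4})/2$. Exactly one orbit with $\theta>0$ tends to it, and $y\sim\mu\theta$ along this orbit. Follow the orbit backward. As long as $y>0$,

$$yy_\theta=cy-f-ug,\qquad u_\theta=a\theta/y,\tag{7}$$

and therefore

$$y^2=h^2+2\int_0^\theta(cy-ug)\,d\theta.\tag{8}$$

Since $u\ge b$, Eq. (8) shows that $y$ is bounded, and that $y\le2c+\tfrac14$ if $b\ge0$.

Let $\Omega_1$ be the set of $b$ for which the orbit reaches $\theta=1$ with $y>0$. Let $\Omega_2$ be the set for which $y$ first vanishes at finite $z$, with $\theta<1$. These sets are disjoint, and $\Omega_1$ is open. The set $\Omega_2$ is open because the zero of $y$ is simple. Indeed, a double zero would be a rest point if $a=0$, and would have $y''=-a\theta g<0$ if $a>0$.

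If $b$ is in neither set, then $y>0$ for all $z$, and $\theta$ has a limit $\theta_*\le1$ at $-\infty$. Suppose that $\theta_*<1$.

- For $a>0$ we get $y'\to+\infty$ as $z\to-\infty$, contradicting $y>0$.
- For $a=0$, $y\to0$ and $\theta_*$ is the only zero of $f+bg$ in $(0,1)$. To its left $f+bg<0$, so by (7) $y$ increases with $\theta$, again a contradiction.

Hence the orbit is a front.

Now let $b\le-2a-30$. As long as $y>\theta/2$ we have $u\le-30$. Since $\int_0^\theta g\ge\theta^3/30$, Eq. (8) then gives $y^2\ge h^2+2\theta^3\ge\theta^2$. Thus $b\in\Omega_1$. For large positive $b$, Eq. (8) prevents $y$ from staying positive up to $\theta=\tfrac12$, so $b\in\Omega_2$. By connectedness some $b$ is in neither set, and a front exists.

For uniqueness take $b_1<b_2$ and $d=y_1^2-y_2^2$. Then

$$d_\theta=\frac{2c\,d}{y_1+y_2}+2(u_2-u_1)g .$$

Near $\theta=0$ the coefficient of $d$ is asymptotic to $c/(\mu\theta)$ with $c/\mu<1$, while $d=O(\theta^2)$. An integrating factor gives $d>0$ there. By (7), $u_2-u_1$ does not decrease while $d\ge0$, so $d$ keeps increasing. Hence $b_1\in\Omega_1$ whenever $b_2\notin\Omega_2$. It follows that $B$ is unique, $\Omega_1=(-\infty,B)$, and $\Omega_2=(B,\infty)$.

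Behind the front, $\zeta=1-\theta$ obeys

$$\zeta''+c\zeta'=[\theta(2\theta-1)+u\theta^2\zeta]\,\zeta .$$

The bracket eventually exceeds $\tfrac12$, so $\zeta$ decays exponentially by the maximum principle. Since $u=O(|z|)$, the bracket tends to 1 exponentially. Thus $\zeta$ and $y$ are asymptotic to multiples of $e^{z/\mu}$.

For the continuation, let $X^n$ be the Sobolev space $H^n$ with weight $\cosh\delta z$, where $0<\delta<1/\mu$. The left side of (6) is a smooth map of a perturbation $\varphi\in X^2$ and of $(b,c,a)$ into $X^0$. Its linearization is

$$L\varphi+gp-\dot c\,y=0,\qquad p=\dot b+\int_z^\infty(a\varphi+\dot a\theta)\,dz,\tag{9}$$

where $L=\partial_z^2+c\partial_z+f'+ug'$ and dots denote variations. In $\varphi$ this is a compact perturbation of the invertible operator $\partial_z^2+c\partial_z-1$.

Put $\varphi=yw$, $p=\pi+a\theta w$, and $v=e^{cz}y^2w'$. Then $v(\pm\infty)=0$. Using $Ly+a\theta g=0$, Eq. (9) becomes

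$$v=\int_z^\infty e^{cz}y\,(g\pi-\dot cy)\,dz,\qquad \pi=\dot b+\int_z^\infty\theta\Big(\frac{ae^{-cz}v}{y^2}+\dot a\Big)dz.\tag{10}$$

The kernels of this Volterra system are nonnegative. Iteration converges, because $\pi$ contributes only $O(e^{-2\mu z})\sup|\pi|$ to the last integrand as $z\to\infty$.

If $\dot b\ge0$, $\dot a\ge0$, and $\dot c\le0$, it follows that $\pi\ge0$, $v\ge0$, and $v'\le0$. Then $v(-\infty)=0$ forces $v=\pi=0$ and $\dot a=\dot b=\dot c=0$. In particular, at fixed $(c,a)$ the kernel of (9) is spanned by $(\varphi,\dot b)=(y,0)$. We call a front with this property *nondegenerate*.

The operator acting on $(\varphi,\dot b)$ has index one, so it is onto. The implicit function theorem gives the smooth continuation, and the sign argument just used gives $\partial_cB>0>\partial_aB$. The nearby solutions are nondegenerate. They are also monotone: this follows from closeness on compact sets and from the maximum principle in the two tails. This proves (I).

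We can now compare with the Richards equation. At $c=a=0$ we have $B=0$, $\theta=(1+e^z)^{-1}$, $y=h$, and $\int_z^\infty\theta\,dz=-\ln(1-\theta)$. Restoring units, smooth dependence gives, uniformly in $z$,

$$\psi=\psi_\infty+JW\big[\ln(1+e^{-z/W})+O(c+|a|)\big].\tag{11}$$

The leading term is the Richards–Gardner profile with Gardner parameter $1/(JW)$. Now evaluate (8) at $\theta=1$, using $\int_0^1h=\tfrac16$, $\int_0^1g=\tfrac1{30}$, and $-\int_0^1g\ln(1-\theta)=\tfrac{47}{1800}$. This gives

$$\Lambda(\psi_\infty-\psi_f)=B=5c-\tfrac{47}{60}a+O(c^2+a^2).\tag{12}$$

The selection rule of Ref. [6] is the special case $B=0$, that is, $\tau/\lambda\approx-\frac{47}{300}W^2J/q$. The profile and the constant $0.313$ printed there correspond to $2W^2$ in place of $W^2$ in (2). In general $\lambda$ can be kept as a material constant, and $B(c,a)$ is the exact dynamic capillary pressure law.

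At large flux the agreement ends. Let $q\to\infty$ with the material constants fixed, so that $a=O(c)$. Put $y=cY$ and $u=c^2U$, and use $cz$ as the coordinate. The system becomes a regular perturbation, in $c^{-2}$ and $a/c^3$, of

$$YY_\theta=Y-Ug,\qquad U=\text{const},\qquad Y\sim\theta .$$

The shooting argument applies to this limit: $\Omega_1$ contains all $U\le0$, $\Omega_2$ contains all large $U$, and the comparison by $d$ is unchanged. So one value $U=B_\infty>0$ separates the two sets.

Membership in either set survives perturbation, hence $B/c^2\to B_\infty$. The profile $Y$ converges uniformly on $[0,\theta_1]$ for each $\theta_1<1$. Also $Y_\theta\le1$ for $\theta>\tfrac12$, so $\max Y$ tends to the maximum $Y_\infty$ of the limit profile. The width $\Delta=1/\max|\partial_3\theta|$, which is close to $4W$ for slow fronts, therefore obeys

$$\Delta\sim\frac{W^2}{Y_\infty\tau q},\qquad \psi_\infty-\psi_f\sim\frac{B_\infty\tau^2q^2}{\Lambda W^2},\tag{13}$$

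where $B_\infty$ and $Y_\infty$ are pure numbers.

We turn to stability, first for the general model (1)–(2) in its original units. Perturb a planar wave of speed $V$ by $(\varphi,p)\,e^{\sigma t+i\mathbf k\cdot\mathbf x_\perp}$, with $k=|\mathbf k|$. With $e=V+M_\theta\psi'-K_\theta$ and $N=\tau\sigma+W^2k^2-F_\theta$, we obtain

$$W^2\varphi''+\tau V\varphi'-N\varphi+F_\psi p=0,\qquad r=Mp'+e\varphi,\qquad r'=k^2M_\perp p+\sigma\varphi.\tag{14}$$

This is a first-order system for $(\varphi,\varphi',p,r)$.

**(II)** *Suppose that $\theta'<0$ and $\psi'\le0$, and that $M,M_\perp,F_\psi>0$ along the wave. Suppose that $M,M_\perp,e,F_\theta,F_\psi$ have finite limits as $z\to\pm\infty$, with $M,M_\perp>0$ and $F_\theta<0$ in these limits. Then (14) has no nonzero bounded solution for any $k>0$ and any real $\sigma\ge0$.*

In either limit, the solutions $e^{\nu z}$ satisfy

$$(W^2\nu^2+\tau V\nu-N)(M\nu^2-k^2M_\perp)+F_\psi(\sigma-e\nu)=0 .$$

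For imaginary $\nu$ the left side has positive real part, and this remains true when $F_\psi$ is decreased to zero. Thus two roots lie on each side of the imaginary axis. The four roots sum to $-\tau V/W^2$.

Neither the stable nor the unstable plane of the limit system meets $\mathcal D=\{\varphi=p=0\}$ except at the origin. Indeed, on such a plane $\varphi''=s\varphi'-s_2\varphi$, where $s$ and $s_2$ are the sum and product of its two roots. At a point where $\varphi=p=0$, Eq. (14) gives $(W^2s+\tau V)\varphi'=0$. The factor is $-W^2$ times the sum of the other two roots, so it is nonzero. Hence $\varphi\equiv0$. Then $Mp''=k^2M_\perp p$, and $p\equiv0$ because $p$ has a zero and decays at one end.

By the theory of exponential dichotomies [16], the solutions of (14) bounded at $\mp\infty$ form planes $E^\mp(z)$. As $z\to\mp\infty$ these planes approach the corresponding limit planes. By the transversality just shown, $E^\mp(z)$ is also the limit of $\mathcal D$ transported to $z$ from a point that recedes to $\mp\infty$. We must show that $E^-\cap E^+=\{0\}$.

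Put $y=-\theta'>0$, $j=-\psi'\ge0$, and $\rho=e^{\tau Vz/W^2}$. Introduce the displacement $w$ of the level sets and the pressure perturbation $\pi$ that moves with them:

$$\varphi=yw,\qquad p=\pi+jw,\qquad v=W^2\rho y^2w' .$$

Differentiating the wave equations shows that $(\varphi,p,r)=(y,j,0)$ solves (14) at $\sigma=k=0$. With this identity, (14) becomes

$$w'=\alpha v,\qquad v'=\beta w-\gamma\pi,\qquad \pi'=r/M-j\alpha v,\qquad r'=k^2M_\perp\pi+\eta w,\tag{15}$$

where

$$\alpha=\frac1{W^2\rho y^2},\qquad\beta=\rho y^2(\tau\sigma+W^2k^2),\qquad\gamma=\rho yF_\psi,\qquad \eta=k^2M_\perp j+\sigma y .$$

The first three coefficients are positive, and $\eta\ge0$.

The signs in (15) are mixed, but they become uniform when we pass to $2\times2$ minors, a device from the theory of totally positive systems [17]. For two solutions write $[w\pi]=w_1\pi_2-w_2\pi_1$, and so on. Set

$$(Z_1,\dots,Z_6)=([w\pi],[v\pi],[wr],[vr],[vw],[r\pi]).$$

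Differentiation gives

$$\begin{aligned}
Z_1'&=\alpha Z_2+Z_3/M+j\alpha Z_5, & Z_2'&=\beta Z_1+Z_4/M,\\
Z_3'&=k^2M_\perp Z_1+\alpha Z_4, & Z_4'&=k^2M_\perp Z_2+\beta Z_3+\eta Z_5+\gamma Z_6,\\
Z_5'&=\gamma Z_1, & Z_6'&=\eta Z_1+j\alpha Z_4 .
\end{aligned}\tag{16}$$

All coefficients are nonnegative, so nonnegativity is preserved as $z$ increases. On $\mathcal D$ only $Z_4$ is nonzero. Hence $E^-$, suitably oriented, has all $Z_i\ge0$.

The minor $Z_1$ is nonzero for very negative $z$, since the limit plane is transverse to $\mathcal D$. It is nondecreasing, so $Z_1>0$ everywhere. Then $Z_2$ and $Z_3$ are strictly increasing and hence positive. Thus $E^-$ is the graph

$$\begin{pmatrix}v\\r\end{pmatrix}=R^-\begin{pmatrix}w\\\pi\end{pmatrix},\qquad R^-=\frac1{Z_1}\begin{pmatrix}Z_2&-Z_5\\Z_6&Z_3\end{pmatrix}.$$

The reflection $(z,v,r)\to(-z,-v,-r)$ preserves the form of (15). So $E^+$ is the graph of a matrix $R^+$ with the opposite signs. The difference $R^--R^+$ has positive diagonal entries, and the product of its off-diagonal entries is nonpositive. Its determinant is therefore positive, which proves (II).

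Result (II) applies to every MTW front with $a\ge0$, however fast. It also applies when $M=K$ is convex, $F=\psi-\psi_{\rm eq}(\theta)$, and the wave joins two uniform states with $K>0$ and $\psi_{\rm eq}'>0$. In that case Eq. (1) integrates to $K\psi'=K-\bar K$, where $\bar K(\theta)$ is the chord of $K$ through the end states. So $\theta'<0$ already implies $\psi'\le0$, and a strictly monotone saturation profile has no non-oscillatory fingering mode. This covers the model of Ref. [11]. With $K=\theta^3$ and $\psi_{\rm eq}=D\theta$, $D>0$, it covers the driven film of Ref. [14].

The hypothesis on the pressure cannot be dropped. It is stated in Ref. [6] that there is no vertical front for $q\le K_s$, but (I) provides fronts at and below this value. Their saturation is monotone, and for $q<K_s$ their pressure increases with depth. The linearization of (5) about a front is

$$(L-k^2-\sigma)\varphi+gp=0,\qquad p''-\kappa^2k^2p=m\sigma\varphi-a\varphi'.\tag{17}$$

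We seek bounded solutions. For $k=0$ this means that the imposed flux is not perturbed.

**(III)** *For every nondegenerate MTW front and all small $k>0$, Eq. (17) has exactly one eigenvalue near zero. It is real, and $\sigma(k)=-(a/m)\kappa k+O(k^2)$. In physical units, for vertical flow,*

$$\sigma(k)=\kappa\,(K_s-q)\,k+O(k^2).\tag{18}$$

If $\operatorname{Re}\sigma\ge0$ or $\sigma$ is small, the first equation in (17) shows that a bounded $\varphi$ lies in $X^2$. We solve the second equation after splitting off the singular part $1/(2\kappa k)$ of its Green function:

$$p=P-H*(m\sigma\varphi-a\varphi'),\qquad m\sigma\int\varphi\,dz+2\kappa kP=0.\tag{19}$$

Here $P$ is a constant and $H=(e^{-\kappa k|z|}-1)/(2\kappa k)$, with $H=-|z|/2$ at $k=0$. With this $p$, the first equation in (17) defines an operator $X^2\times\mathbb C\to X^0$ acting on $(\varphi,P)$. It has index one and depends smoothly on $\sigma$, on $k\ge0$, and on $(c,a)$.

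At $\sigma=k=0$ this is the operator (9) with $\dot c=\dot a=0$ and $\dot b=P-\frac a2\int\varphi$. So it is onto, with kernel spanned by $(y,a/2)$. Nearby, the kernel is spanned by a smooth solution normalized by $\int\varphi=1$. The constraint in (19) then becomes

$$m\sigma+2\kappa kP(\sigma,k)=0,\qquad P(0,0)=a/2.\tag{20}$$

The function $P$ is real for real $\sigma$, and the implicit function theorem proves (III).

The slope in (18) is the sharp-interface rate of Saffman and Taylor [1], with no correction from the width of the front. Together, (II) and (III) show that non-oscillatory instability sets in exactly at $q=K_s$, for all values of $\tau$, $W$, $\Lambda$, and $\kappa$.

It remains to consider complex $\sigma$. We do so when $\tau q/W$ and $\tau K_s/W$ are small, with no restriction on their ratio or on the coupling $m$.

**(IV)** *Fix $m>0$ and $\kappa>0$. There is $\varepsilon>0$ such that the following holds for $0\le c<\varepsilon$ and $|a|<\varepsilon$.*

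- *For $k=0$, the only mode with $\operatorname{Re}\sigma\ge0$ is translation.*
- *If $a\ge0$, there is no such mode for any $k>0$.*
- *If $a<0$, there is $k_c>0$ such that each $k\in(0,k_c]$ has exactly one eigenvalue with $\operatorname{Re}\sigma\ge0$, and $k>k_c$ has none. This eigenvalue is real, positive for $k<k_c$, and zero at $k_c$. As $c,a\to0$,*

$$k_c^2\sim-\frac a{10},\qquad\text{or in physical units}\qquad k_c^2\sim\frac{\Lambda\,(1-q/K_s)}{10\,W}.\tag{21}$$

We first bound $\sigma$ and $k$. Take $\delta=\tfrac12$, let $\|\cdot\|$ be the $L^2$ norm, and let $C$ denote constants uniform in small $(c,a)$. The function $Q=1+f'+ug'$ decays exponentially.

For $|\sigma|\ge1$ and $\operatorname{Re}\sigma\ge0$, the number $\omega=\sigma/(\sigma+1)$ satisfies $|\omega|\le1$ and $\operatorname{Re}\omega\ge\tfrac12$. Equations (17) give

$$p''-\kappa^2k^2p=m\omega\,(\varphi''+c\varphi'-k^2\varphi+Q\varphi+gp)-a\varphi' .$$

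Multiply by $\bar p$, integrate by parts, and take real parts. Put $\|p\|_*^2=\|p'\|^2+k^2\|p\|^2+\int g|p|^2$. Since $|p(z)|\le C(1+|z|)\|p\|_*$, we have $\|Qp\|\le C\|p\|_*$. We obtain

$$\|gp\|\le C\|p\|_*\le C\big(\|\varphi'\|+(1+k)\|\varphi\|\big).$$

For $|\sigma|\le1\le k$, the same bound on $\|gp\|$ follows by Fourier transformation of the pressure equation. In both cases the first equation in (17), multiplied by $\bar\varphi$, gives

$$(|\sigma|+k^2)\|\varphi\|^2+\|\varphi'\|^2\le C\|\varphi\|\big(\|\varphi'\|+(1+k)\|\varphi\|\big).$$

Hence $|\sigma|+k^2\le C$.

Next we show that at $c=a=0$ there is no mode with $\operatorname{Re}\sigma\ge0$ and $(\sigma,k)\ne(0,0)$. Here $L=\partial_z^2-1+6h$ and $Lh=0$, so $L\le0$. If $\sigma=0$ and $k>0$, then $p=0$ and so $\varphi=0$.

Let $\sigma\ne0$. Since $\operatorname{Re}\sqrt{1+k^2+\sigma}>1$, the function $w=\varphi/h$ and its derivative decay exponentially. With $\xi=\tanh(z/2)$, for which $\xi'=2h$, Eqs. (17) read

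$$(\sigma+k^2)w-w''+2\xi w'=hp,\qquad p''-\kappa^2k^2p=m\sigma hw .$$

Multiplying the second equation by $\bar p$ shows that $\operatorname{Re}\int hp\bar w\le0$. Multiplying the first by $\bar w$ then gives

$$\mathcal Q(w):=\int\big(|w'|^2-2h|w|^2\big)dz\le0.\tag{22}$$

By symmetry we may take $w$ even or odd. One of its real and imaginary parts, say $w_1$, is nonzero and has $\mathcal Q(w_1)\le0$. In the variable $\xi$,

$$\tfrac12\mathcal Q(w_1)=\int_0^1\big[\tfrac12(1-\xi^2)w_{1\xi}^2-w_1^2\big]d\xi .$$

Integration by parts shows that the contribution of an interval $(\xi_0,1)$ equals

$$\frac12\int_{\xi_0}^1(1-\xi^2)\,\xi^2\big[(w_1/\xi)_\xi\big]^2d\xi-\frac{1-\xi_0^2}{2\xi_0}\,w_1(\xi_0)^2.\tag{23}$$

For odd $w_1$, let $\xi_0\to0$. Since $w_1$ decays, it is not a multiple of $\xi$, and so $\mathcal Q(w_1)>0$. Thus $w_1$ must be even.

Suppose that $\int_0^{\xi_0}w_1d\xi=0$ for some $\xi_0\in(0,1]$, and put $I=\int_0^{\xi_0}(1-\xi^2)w_{1\xi}^2d\xi$. The first nonzero eigenvalue of the Legendre operator on $(0,\xi_0)$ is 2, so

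$$\int_0^{\xi_0}w_1^2\,d\xi\le\frac12\int_0^{\xi_0}\xi(\xi_0-\xi)\,w_{1\xi}^2\,d\xi\le\frac I4 .$$

Moreover $\xi_0w_1(\xi_0)=\int_0^{\xi_0}\xi w_{1\xi}\,d\xi$. By the Cauchy–Schwarz inequality, the boundary term in (23) is therefore at most $I/6$ in absolute value. Since $\frac12-\frac14-\frac16>0$, we get $\mathcal Q(w_1)>0$, a contradiction.

Because $d\xi=2h\,dz$, we conclude that $\varphi_1=hw_1$ satisfies, after a change of sign if necessary,

$$\int_{-z}^z\varphi_1\,dz>0\qquad\text{for all }0<z\le\infty.\tag{24}$$

For $k=0$ this contradicts the constraint in (19).

For $k>0$, write the eigenvalue problem as

$$T\varphi=t\varphi,\qquad t=-1/\sigma,\qquad T=(k^2-L)^{-1}(1+mgG),\qquad G=(\kappa^2k^2-\partial_z^2)^{-1}.$$

Let $\mathcal S\subset L^2$ be the cone of nonnegative even functions that do not increase with $|z|$. It is preserved by multiplication by $g$ and by the convolution $G$. It is also preserved by $(k^2-L)^{-1}=\int_0^\infty e^{-k^2s}e^{sL}ds$. This follows from the Trotter formula, because the heat flow and multiplication by $e^{s(6h-1)}$ both preserve $\mathcal S$.

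These three operators are self-adjoint. Hence $T$ preserves the dual cone, which consists of the even functions whose integrals over all intervals $(-z,z)$ are nonnegative. By (24), $\varphi_1$ lies in that cone. Since $T$ is real,

$$T^2\varphi_1-2(\operatorname{Re}t)\,T\varphi_1+|t|^2\varphi_1=0 .$$

As $\operatorname{Re}t\le0$, all three terms have nonnegative integrals over $(-1,1)$, and the last integral is positive. This contradiction settles the case $c=a=0$ for every $m$.

The first equation in (17), together with (19), defines a Fredholm operator of index zero that is continuous in all parameters. We have shown that at $c=a=0$ it is invertible for $\operatorname{Re}\sigma\ge0$ and $(\sigma,k)\ne(0,0)$. By compactness and the bound on $|\sigma|+k^2$, for small $(c,a)$ every mode with $\operatorname{Re}\sigma\ge0$ lies in the neighborhood of $(0,0)$ where (20) holds. There the eigenvalue is unique and real, and for $k>0$ it has the sign of $-P(0,k)$.

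At $a=\sigma=0$ the equation for $P$ is $(L-k^2)\varphi+gP=0$, which involves $k$ only through $k^2$. Hence

$$P(0,k)=aP_1+k^2P_2$$

with smooth $P_1$ and $P_2$. At $c=a=k=0$ we have $P_1=\tfrac12$ by (20). Pairing the last equation with $h$ gives $P_2=\int h^2dz\big/\int h^3dz=5$ there. The function $k^2P_2/P_1$ therefore increases strictly for small $k$ and is asymptotic to $10k^2$. It takes the value $-a$ at a single $k_c>0$ if $a<0$, and at no $k>0$ otherwise. This proves (IV).

Result (IV) also decides the nonlinear problem. Take lateral period $2\pi/k_1$, in two or three dimensions, and define $X^n$ on this domain with $\delta<\min(\tfrac12,\kappa k_1)$. For a finite perturbation $(\varphi,p)$, Eqs. (5) give

$$\varphi_t=A\varphi+\mathcal N(\varphi)+g(\theta+\varphi)p,$$

$$-\nabla_\kappa^2p+mg(\theta+\varphi)p=a\varphi_z-m[A\varphi+\mathcal N(\varphi)].$$

Here $A=\nabla^2+c\partial_z-1$ and $\mathcal N(\varphi)=\varphi+(f+ug)|_{\theta+\varphi}-(f+ug)|_\theta$.

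On $X^2\oplus\operatorname{span}\{\theta,1-\theta\}$, the operator $\nabla_\kappa^2$ has the constants as its kernel and the zero-mean functions in $X^0$ as its range. The operator acting on $p$ is a compact perturbation of $-\nabla_\kappa^2$, and it is injective by integration by parts. It is thus invertible, and $p$ depends smoothly on $\varphi\in X^2$. Since $X^2$ is an algebra, $\varphi$ obeys a semilinear parabolic equation in $X^2$ with a smooth nonlinearity.

The linearization is a relatively compact perturbation of the sectorial operator $A$. Its spectrum near $\operatorname{Re}\sigma\ge0$ therefore consists of finitely many eigenvalues of (17). The mass $\int\varphi$ is conserved. We make it zero by translating the reference front, which removes the translation mode.

For such equations, an equilibrium is exponentially stable if the spectrum lies in $\operatorname{Re}\sigma\le-\sigma_0<0$. It is unstable if the spectrum meets $\operatorname{Re}\sigma>0$ (Ref. [18], Theorems 5.1.1 and 5.1.3). *Thus, under the hypotheses of (IV), small perturbations converge exponentially to a translate of the front if $q\ge K_s$, or if $q<K_s$ and $k_1>k_c$. The front is nonlinearly unstable if $q<K_s$ and $k_1<k_c$.*

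In conclusion, the MTW model has a unique front at every flux $q\ge K_s$, and the Richards–Gardner profile is its slow limit. Fast fronts follow the different law (13). Below $K_s$ the model produces gravity fingers from a monotone saturation profile, with a cutoff (21) of the type found by Chuoke and coworkers [2]. Throughout the class covered by (II), non-oscillatory fingering requires the saturation or the pressure to depart from a monotone decrease.

Two questions remain open. We have excluded oscillatory instabilities only under the hypotheses of (IV). Also, for fast fronts we have not determined how far below $K_s$ the branch of fronts extends.

---

[1] P. G. Saffman and G. I. Taylor, Proc. R. Soc. London A **245**, 312 (1958).

[2] R. L. Chuoke, P. van Meurs, and C. van der Poel, Trans. AIME **216**, 188 (1959).

[3] P. A. C. Raats, Soil Sci. Soc. Am. Proc. **37**, 681 (1973); J. R. Philip, *ibid.* **39**, 1042 (1975).

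[4] A. G. Egorov, R. Z. Dautov, J. L. Nieber, and A. Y. Sheshukov, Water Resour. Res. **39**, 1266 (2003); J. L. Nieber *et al.*, Transp. Porous Media **58**, 147 (2005).

[5] D. A. DiCarlo, Water Resour. Res. **40**, W04215 (2004).

[6] I. Mitkov, D. M. Tartakovsky, and C. L. Winter, Phys. Rev. E **58**, R5245 (1998).

[7] A. Karma and W.-J. Rappel, Phys. Rev. E **53**, R3017 (1996).

[8] G. Caginalp and Y. Nishiura, Quart. Appl. Math. **49**, 147 (1991); P. W. Bates, P. C. Fife, R. A. Gardner, and C. K. R. T. Jones, SIAM J. Math. Anal. **28**, 60 (1997).

[9] S. M. Hassanizadeh and W. G. Gray, Water Resour. Res. **29**, 3389 (1993).

[10] C. Cuesta, C. J. van Duijn, and J. Hulshof, Eur. J. Appl. Math. **11**, 381 (2000); K. Mitra and C. J. van Duijn, Nonlinear Anal. Real World Appl. **50**, 316 (2019).

[11] L. Cueto-Felgueroso and R. Juanes, Phys. Rev. Lett. **101**, 244504 (2008).

[12] L. Cueto-Felgueroso and R. Juanes, Phys. Rev. E **79**, 036301 (2009).

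[13] B. Schweizer, Interfaces Free Bound. **14**, 37 (2012).

[14] A. L. Bertozzi and M. P. Brenner, Phys. Fluids **9**, 530 (1997).

[15] W. G. Gray and C. T. Miller, Phys. Rev. E **61**, 2150 (2000); Reply, *ibid.* **61**, 2152 (2000).

[16] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, Berlin, 1978).

[17] B. Schwarz, Pacific J. Math. **32**, 203 (1970); for a recent account see E. D. Sontag, arXiv:2607.27176.

[18] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981).
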